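# Computing derivatives of the Tutte polynomial in planar graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the complexity of every partial derivative of the Tutte polynomial of planar graphs, at every algebraic point. The value of this polynomial is easy on two hyperbolas and at four further points, and is #P-hard elsewhere [26]. We show that every derivative of positive order is #P-hard at every point other than $(1,1)$ and $(-1,-1)$. At these two points, each fixed derivative can be computed in polynomial time.

In particular, counting the bipolar orientations of a planar graph is #P-complete, which answers a question of Felsner and Zickfeld. We also obtain #P-hardness for the mean number of clusters in the planar Ising random-cluster model, and for the derivative of the Jones polynomial at every algebraic $t\notin\{0,1,-1\}$.

Finally, we show that the derivatives at $(1,1)$ are #W[1]-hard when parameterized by their order: counting spanning forests with $k$ trees is #W[1]-hard on planar graphs.

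## 1 Introduction

The complexity of the Tutte polynomial was first mapped out by Jaeger, Vertigan and Welsh [15]. For a graph $G=(V,E)$ and $F\subseteq E$, let $\kappa(F)$ be the number of components of $(V,F)$, and let $\nu(F)=|F|-|V|+\kappa(F)$. The polynomial is

$$T(G;x,y)=\sum_{F\subseteq E}(x-1)^{\kappa(F)-\kappa(E)}(y-1)^{\nu(F)}.$$

It specializes to the chromatic polynomial, to network reliability, and to the Jones polynomial of alternating links. On the hyperbola $H_Q$ defined by $(x-1)(y-1)=Q$, it gives the partition function of the $Q$-state Potts model. Vertigan classified its evaluations on planar graphs.

**Theorem 1** ([26]). *Let $(x,y)$ be an algebraic point, and let $\omega=e^{2\pi\mathrm i/3}$. Evaluating $T(G;x,y)$ on planar graphs is #P-hard, unless $(x,y)$ lies on $H_1\cup H_2$ or is one of $(1,1)$, $(-1,-1)$, $(\omega,\omega^2)$, $(\omega^2,\omega)$. In these cases it takes polynomial time.*

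Several natural quantities are derivatives of $T$ at the easy points, and Theorem 1 says nothing about them:

- At the origin, the first derivative is Crapo's $\beta$ invariant. It counts the *bipolar orientations* with respect to an edge $st$, that is, the acyclic orientations whose only source is $s$ and whose only sink is $t$ [14].
- Derivatives across $H_1$ and $H_2$ give the mean number of clusters in percolation and in the Ising random-cluster model.
- For connected $G$, the value $\partial_x^kT(G;1,1)/k!$ counts the spanning forests with $k+1$ trees.

We study the problem of computing $\partial_x^i\partial_y^jT(G;x,y)$ for a planar input graph $G$, where the point and the orders are fixed.

### 1.1 Parameterized counting and truncated interpolation

A problem with a parameter $k$ is *fixed-parameter tractable* if it can be solved in time $f(k)\cdot n^{O(1)}$. The standard evidence against this is #W[1]-hardness, established by a parameterized Turing reduction from counting $k$-cliques [12].

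Our starting point is Curticapean's proof [8] that counting matchings with $k$ unmatched vertices in planar graphs is #W[1]-hard. These numbers are the Taylor coefficients of the matching polynomial at its one easy point. His reduction attaches gadgets of variable size throughout the graph and removes their known contribution by truncated division. The first $k$ coefficients then depend polynomially on the gadget size, so he can substitute a size that no actual gadget has.

We apply this *truncated interpolation* to the Tutte polynomial. Section 3 uses it modulo the square of a perturbation of $Q$. Section 4 uses it modulo a higher power, with a degree bound that parallels the one in [8].

### 1.2 Derivatives of known complexity

We know of the following earlier results; see [18] for a survey of evaluations.

- The $\beta$ invariant is #P-complete on general graphs [1]. The usual argument adds a vertex adjacent to all others, which destroys planarity. Felsner and Zickfeld [10] left open the complexity of counting bipolar orientations of planar maps.
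- Two-terminal reliability is #P-complete on planar graphs with both terminals on one face [23]. It is a difference of two mean cluster numbers, so this result concerns the part of $H_1$ that describes percolation. A first derivative at $(2,2)$ also appears in the recent hardness proof in [9].
- Spanning forests with $k$ trees can be counted in time $n^{O(k)}$ [20, 22]. Counting forests with $k$ *edges* is #W[1]-hard on general graphs [5].
- Each fixed derivative of the Jones polynomial at $t=1$ can be computed in polynomial time [2, 3]. For alternating links, these are derivatives of $T$ at $(-1,-1)$ along the curve $xy=1$.

### 1.3 From values to derivatives

Only two of the easy points remain easy after differentiation.

**Theorem 2.** *Let $(x,y)$ be an algebraic point, and let $i,j\ge0$ with $i+j\geq1$. Computing $\partial_x^i\partial_y^jT(G;x,y)$ on planar graphs takes time $n^{O(i+j)}$ if $(x,y)$ is $(1,1)$ or $(-1,-1)$. At every other point, it is #P-hard.*

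The main difficulty lies at $(0,0)$, $(-1,0)$ and $(\omega,\omega^2)$. At these points, series and parallel compositions produce only finitely many edge weights, so they cannot support an interpolation. We use gadgets with more terminals, which act nontrivially on the derivative even when they act trivially on the value.

**Corollary 3.**

1. *Counting the bipolar orientations of a planar graph is #P-complete.*
2. *For every rational $0<p<1$, computing the mean number of clusters in the random-cluster model with parameters $p$ and $Q=2$ is #P-hard on planar graphs.*
3. *For every algebraic $t\notin\{0,1,-1\}$ and either choice of $t^{1/2}$, computing the derivative $V_L'(t)$ of the Jones polynomial is #P-hard, even for alternating links.*

### 1.4 Forests with few trees

At $(1,1)$, the exponent of the running time has to grow with the order of the derivative, unless $\mathsf{FPT}=\#\mathsf{W}[1]$.

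**Theorem 4.** *Given a connected simple planar graph $G$ and a parameter $k$, it is #W[1]-hard to count the spanning forests of $G$ with exactly $k$ trees.*

By planar duality, counting connected spanning subgraphs with $|V|-1+k$ edges is #W[1]-hard on planar multigraphs as well. Table 1 summarizes the results. We do not address the dependence on the order at $(-1,-1)$.

| Point | Value [26] | Derivatives of positive order |
|---|---|---|
| $(1,1)$ | polynomial | polynomial for fixed order, #W[1]-hard in the order |
| $(-1,-1)$ | polynomial | polynomial for fixed order |
| $H_1$, $H_2$, $(\omega,\omega^2)$, $(\omega^2,\omega)$ | polynomial | #P-hard |
| all others | #P-hard | #P-hard |

*Table 1: The Tutte polynomial on planar graphs.*

## 2 Preliminaries

Graphs may have loops and parallel edges unless they are called simple. We write $\le$ for polynomial-time Turing reductions. Each reduction computes in a fixed number field.

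### 2.1 Polynomials

For a power series $p$, let $[p]_k$ be its truncation after degree $k$. If $q(0)\ne0$, then $[p]_k$ can be computed from $[pq]_k$ and $[q]_k$ by solving a triangular system. This is the *truncated division* of [8].

Besides ordinary interpolation, we use the following standard fact. A linear combination of the functions $m\mapsto m^\alpha2^{\beta m}$ with $0\le\alpha,\beta\le N$ can be recovered from its values at $(N+1)^2$ consecutive integers, by solving a confluent Vandermonde system.

### 2.2 Random-cluster and loop polynomials

For edge weights $v_e$, let

$$Z(G;Q,v)=\sum_{F\subseteq E}Q^{\kappa(F)}\prod_{e\in F}v_e .$$

The chromatic polynomial is $\chi_G(Q)=Z(G;Q,-1)$. For uniform weights, we have

$$Z\big(G;(x-1)(y-1),\,y-1\big)=(x-1)^{\kappa(E)}(y-1)^{|V|}\,T(G;x,y).\tag{1}$$

Let $G$ be a connected plane graph. Its medial graph has one four-valent vertex on each edge of $G$. A set $F\subseteq E$ selects one of the two smoothings at each such vertex, and the resulting loops separate $F$ from its dual complement. There are $\mathrm{lp}(F)=\kappa(F)+\nu(F)$ loops. Hence

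$$L(G;\delta,z):=\sum_{F\subseteq E}\delta^{\mathrm{lp}(F)}\prod_{e\in F}z_e\qquad\text{satisfies}\qquad Z(G;\delta^2,z\delta)=\delta^{|V|}L(G;\delta,z).\tag{2}$$

**Problem 5.** For algebraic $Q_0\neq0$ and $y\ne1$, the problem $\mathsf{Jet}(Q_0,y)$ asks for $Z(G;Q_0+\varepsilon,y-1)$ modulo $\varepsilon^2$, given a planar graph $G$.

**Lemma 6.** *Let $Q_0=(x-1)(y-1)\ne0$. Fix a direction at $(x,y)$ that is not tangent to $H_{Q_0}$. Then $\mathsf{Jet}(Q_0,y)$ is equivalent to computing $T$ together with its derivative in this direction. Moreover, $\mathsf{Jet}(Q_0,y)$ and $\mathsf{Jet}(Q_0,x)$ are equivalent.*

*Proof.* Near $(x,y)$, the pair $(Q,v)$ is a system of coordinates, and the factor in (1) is nonzero. We have $\partial_vZ(G)=\sum_eZ(G/e)$, so $\partial_vZ$ can be computed from values of $Z$ on planar graphs. Any one further derivative that changes $Q$ therefore determines the whole gradient. The last claim follows from $T(G^*;x,y)=T(G;y,x)$. ∎

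### 2.3 Boxes and interpolation

A *box* is a linear combination of noncrossing partitions of a cyclically ordered set of terminals. A *network* consists of vertices and disjoint discs in the plane, with some vertices on the boundary of each disc, and a box in each disc. Its value is multilinear in the boxes. If each box is a single partition, we identify the vertices in each block, and the value is $Q$ raised to the number of remaining vertices.

For a positive integer $Q$, the value of a network is a sum over all $Q$-colorings of its vertices. We therefore write boxes as functions of colors. An edge of weight $v$ is the box $1+v[a=b]$, and an edge of weight $-1$ is $[a\ne b]$.

A network drawn in a disc, with terminals on the boundary, is a *gadget*. Summing over its inner vertices yields a box. Identities between boxes are polynomial in $Q$, so it suffices to verify them for large integers $Q$.

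Now fix an oracle for $\mathsf{Jet}(Q_0,y)$, put $Q=Q_0+\varepsilon$, and compute modulo $\varepsilon^2$. A finite set of boxes is *available* if the oracle lets us evaluate, in polynomial time, all networks made of these boxes and of single partitions. The edge of weight $y-1$ is available, because identification along a noncrossing partition preserves planarity. The box of a fixed gadget over an available set can be added to that set.

**Lemma 7.** *Let $\mathcal B$ be available.*

1. *If $X\in\mathcal B$ and $X'\equiv cX\pmod\varepsilon$ with $c\ne0$, then $\mathcal B\cup\{X'\}$ is available.*
2. *Suppose that, for each $\ell\ge1$, we can compute in time polynomial in $\ell$ a gadget over $\mathcal B$ and its box $X_\ell$. Suppose further that $X_\ell\equiv c_\ell(U+s_\ell U')\pmod\varepsilon$, where $U,U'$ are fixed boxes, $c_\ell\ne0$, and the $s_\ell$ are pairwise distinct. Then $\mathcal B\cup\{U+sU'\}$ is available for every fixed $s$.*

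*Proof.* Consider a network with $N$ discs left to be filled, and let $f$ be its value as a multilinear function of their boxes. Constant factors can be divided out. If $X'=X+\varepsilon Y$, then

$$f(X',\dots,X')=f(X,\dots,X)+\varepsilon\sum_{h=1}^Nf(X,\dots,Y,\dots,X),\tag{3}$$

where $Y$ occupies disc $h$. The box $Y$ is a combination of boundedly many partitions, which proves the first claim.

For the second claim, let $p(s)=f(U+sU',\dots,U+sU')$. This is a polynomial of degree at most $N$ in $s$. We can evaluate networks that use $X_\ell$, so (3) gives $p(s_\ell)$. Interpolation from $\ell=1,\dots,N+1$ gives $p$. ∎

Thus gadgets only have to be computed at $Q=Q_0$. They must still be computed as formal combinations of partitions, since a box can vanish on all $Q_0$-colorings and yet affect the derivative.

## 3 Hardness of first derivatives

We prove the following statement, and then derive the hardness part of Theorem 2 from it.

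**Proposition 8.** *The problem $\mathsf{Jet}(Q_0,y)$ is #P-hard unless $(Q_0,y)=(4,-1)$.*

The essential cases are handled by the reductions

$$\#\mathsf{PlanarHamCycle}\le\mathsf{Jet}(1,0)\le\mathsf{Jet}(2,0)\qquad\text{and}\qquad\#\mathsf{Planar3Col}\le\mathsf{Jet}(3,\omega^{\pm1}).$$

The first source problem asks for the number of Hamiltonian cycles in a planar graph of maximum degree three. It is #P-hard by [19]. The second asks for $\chi_G(3)$ and is #P-hard by Theorem 1.

### 3.1 From Hamiltonian cycles to $Q=1$

Here $y=0$, so every edge is an inequality. On three terminals $a,b,c$, let $W_r$ be the indicator that exactly $r$ colors appear. With $D=[a=b]+[b=c]+[a=c]$, we have

$$W_2=D-3W_1,\qquad W_3=1-D+2W_1 .$$

The box $W_3$ is a triangle, so it is available.

**Lemma 9.** *With an oracle for $\mathsf{Jet}(1,0)$, the box $W_2$ is available.*

*Proof.* Given a box $X$ on inner vertices $a',b',c'$, join $a'$ to $b$ and $c$, join $b'$ to $a$ and $c$, and join $c'$ to $a$ and $b$. This planar ring defines a box $\rho(X)$ on $a,b,c$.

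A vertex that must avoid $r$ colors contributes the factor $Q-r$. At $Q=1$, this gives

$$\rho(1)=-W_3,\qquad\rho(W_1)=-W_2-2W_3,\qquad\rho([a'=b'])=(W_2+2W_3)\,[a\ne b].$$

Summing the last identity over the three pairs yields $\rho(D)=2W_2+6W_3$. Hence

$$\rho(W_2)=5W_2+12W_3,\qquad\rho(W_3)=-4W_2-11W_3 .$$

The boxes $U=W_2+W_3$ and $U'=W_2+3W_3$ are eigenvectors of $\rho$, with eigenvalues $1$ and $-7$. Therefore

$$\rho^\ell(W_3)=-\tfrac12\big(U-(-7)^\ell U'\big).$$

By Lemma 7, the box $W_2=\frac32\big(U-\frac13U'\big)$ is available. ∎

**Lemma 10.** *We have $\#\mathsf{PlanarHamCycle}\le\mathsf{Jet}(1,0)$.*

*Proof.* We may assume that the input $G$ is a connected plane graph whose degrees are two or three. Build a network whose vertices are the faces of $G$. Put $W_2$ on the three faces around each vertex of degree three, and put an inequality on the two faces at each vertex of degree two.

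A coloring contributes exactly when the edges of $G$ that separate different colors form a 2-factor. A 2-factor with $m$ cycles cuts the plane into regions whose adjacency graph is a tree with $m$ edges. It thus arises from $Q(Q-1)^m$ colorings. At $Q=1+\varepsilon$, the value of the network is therefore $\varepsilon$ times the number of Hamiltonian cycles, modulo $\varepsilon^2$. ∎

### 3.2 From $Q=1$ to $Q=2$

The boundaries between colors behave as loops of weight $Q-1$; compare the chromatic algebra of [11]. Near $Q=2$, we use them to simulate the loop model near $\delta=1$.

All boxes in this subsection have terminals $a,b,c,d$ and include the four inequalities along the cycle $abcd$. Let $I$ be this cycle with nothing inside, and let

$$H=I\cdot[a=c],\qquad K=I\cdot[b=d].$$

**Lemma 11.** *With an oracle for $\mathsf{Jet}(2,0)$, the box $K-H$ is available.*

*Proof.* Define a planar product by

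$$(X\circ Y)(a,b,c,d)=\sum_uX(a,b,u,d)\,Y(u,b,c,d).$$

Its identity element is $H$. The vertex $u$ avoids the colors of $b$ and $d$, so at $Q=2$ we have

$$I\circ I=I\circ K=K\circ I=K\circ K=K.$$

Thus $M=I-K$ satisfies $M\circ M=0$ and $M\circ K=K\circ M=0$.

Let $X$ be the cube gadget, in which an inner four-cycle is joined to $a,b,c,d$ by a matching. We compute $X$ at $Q=2$ by inclusion–exclusion over the set of inner vertices that are forced to agree with their outer neighbors. Recall that the four-cycle has chromatic polynomial $Q(Q-1)(Q^2-3Q+3)$. The sets of sizes $0,1,2,3,4$ contribute, in this order,

$$2I,\qquad-4I,\qquad4I+H+K,\qquad-2H-2K,\qquad I.$$

Hence $X=3I-H-K=2K-H+3M$, and consequently $X\circ X=H-6M$. The product of $2\ell$ cube gadgets is $H-6\ell M$. By Lemma 7, the box $H+M$ is available.

The box $I-H$ is the cycle with the additional edge $ac$, so it is available too. Since $I\circ M=0$, we obtain

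$$(I-H)\circ(H+M)=I-H-M=K-H$$

at $Q=2$. The first part of Lemma 7 completes the proof. ∎

**Lemma 12.** *We have $\mathsf{Jet}(1,0)\le\mathsf{Jet}(2,0)$.*

*Proof.* Since $Z$ is multiplicative over components, let $G$ be a connected plane graph with at least one edge. Put $\delta=Q-1=1+\varepsilon$. By Lemmas 11 and 7, the box $K-\delta^{-1}H$ is available.

Build a network whose vertices are the vertices and the faces of $G$. For each edge, insert this box, with $a,c$ the ends of the edge and $b,d$ its two incident faces. Expand all boxes, and let $F$ be the set of edges at which $H$ is chosen.

After the identifications, there is one vertex for each region between the loops of $F$. The inequalities join exactly the adjacent regions, which form a tree with $\mathrm{lp}(F)$ edges. By (2), the value of the network is

$$Q\sum_F(-\delta^{-1})^{|F|}\delta^{\mathrm{lp}(F)}=Q\,\delta^{-|V|}\,Z(G;\delta^2,-1).$$

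Truncated division yields $Z(G;1+2\varepsilon,-1)$ modulo $\varepsilon^2$. ∎

### 3.3 From 3-colorings to $Q=3$

For this case, we pass to link diagrams. The Kauffman bracket resolves each crossing into its two smoothings, with weights $A$ and $A^{-1}$. Each closed loop has weight $\delta=-A^2-A^{-2}$. Tangles on $m$ strands modulo these rules form the Temperley–Lieb algebra $\mathrm{TL}_m$. We write $e\in\mathrm{TL}_2$ for a cap followed by a cup. Put

$$\Delta_m=(-1)^m\frac{A^{2m+2}-A^{-2m-2}}{A^2-A^{-2}},\qquad c_m=-A^{2m+2}-A^{-2m-2}.$$

We need the following facts about the Jones–Wenzl idempotents $p_m\in\mathrm{TL}_m$ over $\mathbb Q(A)$; see [17].

- **(T1)** A cap on two adjacent strands, above or below, annihilates $p_m$. The closure of $p_m$ has value $\Delta_m$. For $A\ne0$, the coefficients of $p_m$ have poles only at zeros of $\Delta_1,\dots,\Delta_{m-1}$.
- **(T2)** A loop that encircles $p_m$ multiplies it by $c_m$.
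- **(T3)** The element $p_m\otimes1$ is the sum of two orthogonal idempotents that factor through $p_{m+1}$ and $p_{m-1}$. A full twist of the single strand around the others acts on them by $A^{2m}$ and $A^{-2m-4}$, or by the inverses for the opposite twist.

Let $A_0=e^{\pi\mathrm i/12}$, so that $\delta=-\sqrt3$ at $A_0$. The idempotent $p_5$ is regular at $A_0$, and $\Delta_5$ has a simple zero there. We will differentiate at this zero, which is the device behind the renormalized invariants of [13].

**Lemma 13.** *For $y\in\{\omega,\omega^2\}$, we have $\#\mathsf{Planar3Col}\le\mathsf{Jet}(3,y)$.*

*Proof.* We first show that the oracle evaluates brackets to first order. Color the faces of a connected diagram in checkerboard fashion, and form the graph on the black faces with one edge for each crossing. By (2), the bracket equals $Z$ for this graph, up to known powers of $A$ and $\delta$. Here $Q=\delta^2$, and the edge weights are $-A^{\pm4}-1$.

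At $A_0$, we have $Q=3$ and $dQ/dA\ne0$, and the weights are $\omega-1$ and $\omega^2-1$. One weight is that of a single edge, and the other is that of two parallel edges. By Lemma 7, we can compute the bracket of any diagram at $A_0$, together with its derivative.

*The cable.* Let $G$ be a connected plane graph with $N$ edges. Draw its medial graph. View each medial vertex as a place for an element of $\mathrm{TL}_2$, oriented so that $e$ corresponds to including the edge in $F$.

Add a simple closed curve that runs along the left side of every medial vertex and passes over all strands that it meets. Replace this curve by a *cable* of five parallel strands, and insert one copy of $p_5$ into the cable. A *site* is a small disc containing a medial vertex and the adjacent piece of the cable.

Fill all sites with the same tangle $\Gamma$, in which the five cable strands remain parallel. Expand everything outside $p_5$ into crossingless diagrams. By (T1), only the identity diagram contributes. The value is thus $\gamma(A)\Delta_5(A)$, where $\gamma$ is a Laurent polynomial.

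Its derivative at $A_0$ is $\gamma(A_0)\Delta_5'(A_0)$. We can compute this derivative by expanding the one copy of $p_5$ into boundedly many diagrams and calling the oracle. Hence we can compute $\gamma(A_0)$.

The idempotent $p_5$ can be duplicated and slid along the cable, so we may place copies of it at both ends of every site. It follows that $\gamma(A_0)$ is a homogeneous polynomial of degree $N$ in the image of $\Gamma$ in

$$\mathcal R=(p_5\otimes1\otimes1)\,\mathrm{TL}_7\,(p_5\otimes1\otimes1),\qquad\text{taken at }A=A_0 .$$

Call this polynomial $g$. We also write $e$ for the element $p_5\otimes e$ of $\mathcal R$. If the sites contain $1+ze$, then the cable can be lifted off the rest of the diagram. Therefore

$$g(1+ze)=L(G;\delta,z),\qquad\text{and in particular}\qquad g(1-\delta^{-1}e)=\delta^{-|V|}\chi_G(3).\tag{4}$$

*Two families of tangles.* Let $C\in\mathcal R$ be a loop that encircles all seven strands. By (T2) and (T3), it is annihilated by $(C-c_3)(C-c_5)(C-c_7)$ over $\mathbb Q(A)$. This identity is regular at $A_0$, where it reads

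$$(C-1)^2(C-2)=0 .$$

Hence $C$ is invertible, and there are fixed $B_0,B_1,B_2\in\mathcal R$ with $C^m=B_0+mB_1+2^mB_2$ for all integers $m$. Sliding the loop past a cap gives $Ce=c_5e=2e$.

Next, draw $C$ as follows. Start with a cup between the cable and the two other strands. Its left leg makes a full twist $J$ around the cable, and its right leg makes a full twist around the two strands. The legs then meet in a cap.

Let $C_\ell$ be the tangle in which $J$ is replaced by $J^\ell$. Then $C_1=C$. The tangle $C_0$ is a loop around the two strands only. Since $1=p_2+e/\delta$ in $\mathrm{TL}_2$, while $c_2=0$ and $c_0=\delta$ at $A_0$, we have $C_0=e$.

The two eigenvalues of $J$ in (T3) coincide at $A_0$, because $A_0^{24}=1$. Let $\lambda$ be their common value. Then $(J-\lambda)^2=0$, so $J^\ell=\lambda^\ell\big((1-\ell)+\ell\lambda^{-1}J\big)$. By linearity,

$$\lambda^{-\ell}C_\ell=(1-\ell)e+\ell\lambda^{-1}C .$$

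*Interpolation.* For integers $\ell,m\ge0$, the tangle $C^mC_\ell$ has $O(\ell+m+1)$ crossings. We can therefore compute

$$u(\ell,m)=g\Big(C^m\big((1-\ell)e+\ell\lambda^{-1}C\big)\Big)$$

in time polynomial in $N+\ell+m$. The function $u$ is a polynomial of degree at most $N$ in each of $\ell$, $m$ and $2^m$. We recover it from polynomially many values, as in Section 2.1.

Now substitute $m=-1$. The argument of $g$ becomes $\ell\lambda^{-1}+\frac12(1-\ell)e$. Put $z=-\delta^{-1}=1/\sqrt3$ and $\ell=\lambda/(\lambda+2z)$, which is defined because $|\lambda|=1$. The argument is then the nonzero multiple $\ell\lambda^{-1}$ of $1+ze$. By (4), we obtain $\chi_G(3)$. ∎

### 3.4 The remaining points

*Proof of Proposition 8.* Let $x=1+Q_0/(y-1)$. By Theorem 1 and Lemma 13, we may assume that $Q_0\in\{1,2\}$. The case $y=0$ is hard by Lemmas 10 and 12. The case $x=0$ follows from it by Lemma 6.

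A bundle of $\ell$ parallel edges has the box $1+(y^\ell-1)[a=b]$. If $|y|\notin\{0,1\}$, then Lemma 7 makes the edge of weight $-1$ available, which reduces the case $y=0$ to the present one. If $|x|\notin\{0,1\}$, we first apply Lemma 6.

Suppose finally that $|x|=|y|=1$. Doubling all edges shows $\mathsf{Jet}(Q_0,y^2)\le\mathsf{Jet}(Q_0,y)$ whenever $y^2\neq1$.

- For $Q_0=1$, we have $x=y/(y-1)$, so $y=e^{\pm\pi\mathrm i/3}$. The point of $H_1$ with second coordinate $y^2$ has a first coordinate of modulus $1/\sqrt3$.
- For $Q_0=2$, we have $x=(y+1)/(y-1)$, so $y=\pm\mathrm i$. The point of $H_2$ with second coordinate $y^2$ is $(0,-1)$.

Both resulting points were treated above. ∎

*Proof of the hardness in Theorem 2.* Adding a pendant edge multiplies $T$ by $x$, and

$$\partial_x^i\partial_y^j(xT)=x\,\partial_x^i\partial_y^jT+i\,\partial_x^{i-1}\partial_y^jT .$$

An oracle for the order $(i,j)$ with $i\geq1$ thus yields one for $(i-1,j)$. Adding a loop lowers $j$ in the same way. We can therefore compute $T$ and at least one of $\partial_xT$ and $\partial_yT$.

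If $(x-1)(y-1)=0$ and $(x,y)\ne(1,1)$, then $T$ itself is hard by Theorem 1. If $(x-1)(y-1)\ne0$, then neither coordinate direction is tangent to the hyperbola through $(x,y)$. Lemma 6 and Proposition 8 then apply, unless $(x,y)=(-1,-1)$. ∎

*Proof of Corollary 3.* For a connected loopless graph with at least two edges, the number of bipolar orientations is $(-1)^{|V|}\chi_G'(1)$ [14]. Lemma 10 gives hardness, and membership in #P is clear.

The mean number of clusters is $Q\,\partial_QZ/Z$ with $v=p/(1-p)$. At $Q=2$, the value $Z$ is easy by Theorem 1, so Proposition 8 gives the second claim.

For the third claim, adding a split unknot multiplies $V_L$ by $-(t^{1/2}+t^{-1/2})$. This factor has a nonzero derivative for $t\ne1$, so an oracle for $V_L'(t)$ also computes $V_L(t)$. For the alternating link associated with a connected plane graph $G$, the polynomial $V_L(t)$ equals $T(G;-t,-1/t)$ up to a computable signed monomial [24]. Along this curve we have $Q=2+t+t^{-1}$, and both $Q$ and $dQ/dt$ are nonzero for $t\ne\pm1$. Lemma 6 and Proposition 8 apply. ∎

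## 4 Hardness of counting forests with $k$ trees

We now prove Theorem 4. For a graph with edge weights $w$, let

$$\Phi(G,w;t)=\sum_{F\text{ forest}}t^{\kappa(F)}\prod_{e\in F}w_e .$$

The coefficient of $t$ counts spanning trees and is a determinant. The higher coefficients can be viewed as a quartic perturbation of this determinant [7]. We amplify that perturbation at selected triples of vertices, and use interpolation to discard it everywhere else.

In this section, gadgets are described by the terminals that they connect. The symbol $\overline{ab}$ denotes a forced edge, and $\overline{abc}$ denotes a forced path through three terminals. Forced edges may not close a cycle, so $\overline{ab}\cdot\overline{ab}=0$, $\overline{ab}\cdot\overline{bc}=\overline{abc}$ and $\overline{ab}\cdot\overline{abc}=0$.

An edge of weight $w$ is $1+w\,\overline{ab}$, and parallel weights add. A path of two edges with weights $p$ and $q$ is

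$$(p+q+t)+pq\,\overline{ab}.\tag{5}$$

It thus acts as an edge of weight $pq/(p+q+t)$, multiplied by $p+q+t$.

**Problem 14.** An instance of $\#\mathsf{TripleTrees}$ consists of a graph with integer weights in unary and $k$ classes of vertex triples. For a set $S$ of triples, let $\tau_S$ be the total weight of the spanning trees when $\overline{abc}$ is forced for each triple in $S$. The task is to compute $\sum_S\tau_S$ over all *colorful* sets $S$, those with one triple from each class. The parameter is $k$.

The instance is *plane* if the graph is drawn without crossings, the triples are pairwise disjoint, and each triple lies on the boundary of its own empty disc.

We reduce from counting cliques to $\#\mathsf{TripleTrees}$, then to its plane instances, then to the first coefficients of $\Phi$, and finally to unweighted graphs.

### 4.1 From cliques to triples

**Lemma 15.** *The problem $\#\mathsf{TripleTrees}$ is #W[1]-hard.*

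*Proof.* We count the $r$-cliques of a simple graph $G$, using a grid-tiling encoding as in [21]. We may assume that $r\ge3$ is odd. For even $r$, add a universal vertex and subtract two counts of $(r+1)$-cliques.

Let $k=r^2$. For each cell $(a,b)\in[r]^2$, create a class of elements $(a,b,u,v)$. We require $u=v\in V(G)$ if $a=b$, and $uv\in E(G)$ if $a\ne b$. Let $P$ be the set of all elements.

Order the cells cyclically, row by row, and define a symmetric zero-one matrix $M_1$ on $P$. An entry is $1$ if the two cells are consecutive and, in case they share a row, the two elements have the same $u$. Define $M_2$ in the same way with columns and $v$.

For colorful $S\subseteq P$, the principal submatrix $M_1[S]$ is the adjacency matrix of a spanning subgraph of a $k$-cycle. Since $k$ is odd, its determinant is $2$ if this subgraph is the entire cycle, and $0$ otherwise. The same holds for $M_2[S]$.

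Both determinants are nonzero exactly when $u$ depends only on the row and $v$ depends only on the column. Such sets $S$ correspond to ordered $r$-cliques. Hence

$$\sum_{S\text{ colorful}}\det M_1[S]\,\det M_2[S]=4\,r!\cdot\#\{r\text{-cliques of }G\}.\tag{6}$$

Let $M=M_1\oplus M_2$, and consider

$$B=\begin{pmatrix}0&\mathrm{Id}\\\mathrm{Id}&-M\end{pmatrix},\qquad B^{-1}=\begin{pmatrix}M&\mathrm{Id}\\\mathrm{Id}&0\end{pmatrix},\qquad\det B=\pm1 .$$

Build a graph with a root $o$ and one vertex for each row of $B$. Distinct rows $i,j$ are joined by an edge of weight $-B_{ij}$, and row $i$ is joined to $o$ by an edge of weight $\sum_jB_{ij}$. The Laplacian of this graph, with the root removed, is $B$.

Each $p\in P$ indexes two rows in the first block of $B$, one for $M_1$ and one for $M_2$. Its triple consists of these two vertices and $o$. Forcing the triple contracts both vertices into the root.

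By the matrix-tree theorem, $\tau_S$ is the principal minor of $B$ obtained by deleting the rows and columns belonging to $S$. By Jacobi's identity for complementary minors,

$$\tau_S=\det B\cdot\det M_1[S]\cdot\det M_2[S].$$

The claim follows from (6). ∎

**Lemma 16.** *The problem $\#\mathsf{TripleTrees}$ reduces to its plane instances, with the same parameter.*

*Proof.* Only spanning trees matter here, so we evaluate gadgets at $t=0$. By (5), a path with weights $1$ and $-1$ equals $-\overline{ab}$. It identifies its ends, up to sign.

Give each triple three new vertices, and attach them to the old ones by such paths. Draw the graph with polynomially many crossings, so that each new triple lies on its own empty disc. By inserting further paths with weights $1,-1$, we can ensure that crossings involve only edges of weight $1$, that each edge is crossed at most once, and that crossing edges have four distinct ends.

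Replace each pair of crossing edges $ac,bd$ by a new vertex joined to $a,b,c,d$ with weight $4$, together with the cycle $abcd$ with weights $-1$. Eliminating the new vertex from the Laplacian gives a factor $16$ and a complete graph on $a,b,c,d$ with unit weights. The cycle cancels four of these edges, leaving $ac$ and $bd$.

All these steps multiply every $\tau_S$ by the same known nonzero constant. ∎

### 4.2 From triples to weighted forests

The next gadget takes the place of the rakes in [8].

**Lemma 17.** *For every integer $s\ge1$, there is a planar gadget on $a,b,c$ with integer weights of size $O(s)$ that equals*

$$(6s+t)^{13}\big(1+h\,\overline{abc}\big),\qquad\text{where}\qquad h=\frac{8s^3t}{(6s+t)^2}.$$

*Proof.* Put $\mu=4s^2/(6s+t)$ and $\Sigma=\overline{ab}+\overline{bc}+\overline{ac}$. A star with three edges of weight $2s$ equals

$$(6s+t)\big(1+\mu\Sigma+2s\mu\,\overline{abc}\big).$$

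Between each pair of terminals, add two paths with weights $(7s,-s)$ and two paths with weights $(s,5s)$. By (5), these four paths act as one edge of weight $-\mu$, multiplied by $(6s+t)^4$.

The three edges of weight $-\mu$ together equal $1-\mu\Sigma+3\mu^2\,\overline{abc}$. Since $\Sigma^2=6\,\overline{abc}$, the whole gadget is $(6s+t)^{13}$ times

$$1+(2s\mu-3\mu^2)\,\overline{abc}=1+h\,\overline{abc}.\qquad∎$$

**Lemma 18.** *Plane instances of $\#\mathsf{TripleTrees}$ with parameter $k$ can be solved in time $2^kn^{O(1)}$ with an oracle for $[\Phi]_{k+1}$ on planar graphs with integer weights in unary.*

*Proof.* By inclusion–exclusion over the classes, it suffices to compute $\sum_{|S|=k}\tau_S$ for a given family of $N$ triples, without the colorfulness condition.

Insert the gadget of Lemma 17 into the disc of each triple. Call the oracle, and remove the factor $(6s+t)^{13N}$ by truncated division. We obtain the coefficient of $t^{k+1}$ in

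$$\sum_Sh^{|S|}\,\Phi_S(t).$$

Here $\Phi_S$ counts the forests in which the triples of $S$ are forced. It does not depend on $s$, and $\Phi_S(t)=\tau_St+O(t^2)$.

We have $h=\frac29st\,\big(1+\frac t{6s}\big)^{-2}$. The monomials of $h^{|S|}$ therefore have the form $s^{2|S|-d}t^d$ with $d\ge|S|$. Only those with $d\le k$ contribute to the coefficient of $t^{k+1}$.

This coefficient is thus a Laurent polynomial in $s$, with exponents between $-k$ and $k$. The exponent $k$ occurs only for $|S|=d=k$, and its coefficient is $(2/9)^k\sum_{|S|=k}\tau_S$. We recover it by interpolation from $s=1,\dots,2k+1$. ∎

It remains to remove the weights.

*Proof of Theorem 4.* By Lemmas 15, 16 and 18, it is #W[1]-hard to compute $[\Phi(G,w;t)]_k$ for planar $G$ with integer weights in unary. We may delete loops, and we may make $G$ connected by adding edges of weight $0$.

Each coefficient of $\Phi(G,w+\lambda;t)$ is a polynomial of degree at most $|V|$ in $\lambda$. By interpolation from sufficiently large integers $\lambda$, we may assume that all weights are positive.

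Replace each edge $e$ by $w_e$ parallel paths of length two with unit weights. The resulting graph $G'$ is connected, simple and planar. Let $W=\sum_ew_e$. By (5) and the identity $|F|=|V|-\kappa(F)$ for forests,

$$\Phi(G',1;t)=(2+t)^{W-|V|}\,\Phi(G,w;2t+t^2).$$

The numbers of spanning forests of $G'$ with $1,\dots,k$ trees give the left side up to degree $k$. We apply truncated division and undo the substitution $t\mapsto2t+t^2$, which is again a triangular system. This yields $[\Phi(G,w;t)]_k$. ∎

## 5 The two tractable points

We finish the proof of Theorem 2 by using the six-vertex representation of the loop model [4]. At each of the two points, it becomes a tensor network that remains easy to evaluate after a bounded number of its tensors are changed.

Let $G$ be a connected plane graph. Draw its medial graph as a polynomially long sequence of cups, caps and vertices, where each vertex acts on two adjacent strands. Orient the vertices as in Section 3.3, so that each one is $1+ze$.

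Let every strand carry a bit. Give each cup and each cap the value $r$ on $01$, the value $r^{-1}$ on $10$, and the value $0$ otherwise. These tensors are invariant under planar isotopy, and a closed loop has value $\delta=r^2+r^{-2}$. Hence the network evaluates to $L(G;\delta,z)$. A vertex acts as the identity on $00$ and $11$, and it acts on the span of $01$ and $10$ by

$$\begin{pmatrix}1+zr^2&z\\z&1+zr^{-2}\end{pmatrix}.\tag{7}$$

A *point mass* is a tensor with a single nonzero entry. By the product rule, a derivative of order $k$ of the network is a linear combination of $n^{O(k)}$ networks in which at most $k$ tensors are replaced by point masses.

We use the following facts about matchgates [6, 25]. Planar weighted perfect-matching gadgets realize every point mass and every binary tensor supported on inputs of one parity. They also realize every parity-preserving map on two adjacent bits whose even and odd blocks have equal determinants. A planar network of such tensors can be evaluated in polynomial time by the FKT method [16].

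*Proof of the algorithm in Theorem 2.* Since $T$ is multiplicative over components, we may assume that $G$ is connected.

*The point $(1,1)$.* Let $r_0=e^{\pi\mathrm i/4}$. Then $\delta=0$ and $d\delta/dr\ne0$ at $r_0$. The determinant of (7) is $1+z\delta$, which equals $1$ at $r_0$ for every $z$. All tensors are therefore matchgates at $r_0$.

For fixed $z$, we can thus expand $L$ to order $k$ in $r-r_0$ in time $n^{O(k)}$. This gives its expansion to order $k$ in $\delta$. Interpolation recovers the dependence on $z$.

The number $\partial_x^i\partial_y^jT(G;1,1)/(i!\,j!)$ counts the sets $F$ with $\kappa(F)=i+1$ and $\nu(F)=j$. It is the coefficient of $\delta^{i+j+1}z^{|V|-i-1+j}$ in $L$, so taking $k=i+j+1$ suffices.

*The point $(-1,-1)$.* Near this point, put $\delta=-\sqrt{(x-1)(y-1)}$ and $z=(y-1)/\delta$. These functions are analytic, with values $-2$ and $1$ at $(-1,-1)$. By (1) and (2), it suffices to expand $L$ to order $k=i+j$ around $(\delta,z)=(-2,1)$.

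At $r=\mathrm i$ and $z=1$, we have $\delta=-2$, and the matrix (7) exchanges $01$ and $10$. Every vertex is then a plain crossing of two wires. After some tensors are replaced by point masses, the network decomposes into paths and cycles of $2\times2$ matrices, which we evaluate by matrix multiplication.

We can thus expand $L$ to total order $2k$ in $r-\mathrm i$ and $z-1$ in time $n^{O(k)}$. The function $\delta+2=(r+r^{-1})^2$ has a zero of order exactly two at $r=\mathrm i$. Solving a triangular system therefore gives the required expansion in $\delta+2$ and $z-1$. ∎

## References

1. J. D. Annan. The complexities of the coefficients of the Tutte polynomial. *Discrete Appl. Math.* 57, 1995.
2. D. Bar-Natan. Polynomial invariants are polynomial. *Math. Res. Lett.* 2, 1995.
3. D. Bar-Natan, I. Bar-Natan, I. Halacheva and N. Scherich. Computing finite type invariants efficiently. arXiv:2408.15942, 2024.
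4. R. J. Baxter, S. B. Kelland and F. Y. Wu. Equivalence of the Potts model or Whitney polynomial with an ice-type model. *J. Phys. A* 9, 1976.
5. C. Brand and M. Roth. Parameterized counting of trees, forests and matroid bases. *CSR*, 2017.
6. J.-Y. Cai and A. Gorenstein. Matchgates revisited. *Theory Comput.* 10, 2014.
7. S. Caracciolo, A. D. Sokal and A. Sportiello. Grassmann integral representation for spanning hyperforests. *J. Phys. A* 40, 2007.
8. R. Curticapean. Counting matchings with $k$ unmatched vertices in planar graphs. *ESA*, 2016. arXiv:1607.08192.
9. H. Diwan, L. Hellerstein, S. Khanna and J. Song. Stochastic minimum spanning tree identification with binary weights. arXiv:2610.40844, 2026.
10. S. Felsner and F. Zickfeld. On the number of planar orientations with prescribed degrees. *Electron. J. Combin.* 15, 2008.
11. P. Fendley and V. Krushkal. Tutte chromatic identities from the Temperley–Lieb algebra. *Geom. Topol.* 13, 2009.
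12. J. Flum and M. Grohe. The parameterized complexity of counting problems. *SIAM J. Comput.* 33, 2004.
13. N. Geer, B. Patureau-Mirand and V. Turaev. Modified quantum dimensions and re-normalized link invariants. *Compos. Math.* 145, 2009.
14. C. Greene and T. Zaslavsky. On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs. *Trans. Amer. Math. Soc.* 280, 1983.
15. F. Jaeger, D. L. Vertigan and D. J. A. Welsh. On the computational complexity of the Jones and Tutte polynomials. *Math. Proc. Cambridge Philos. Soc.* 108, 1990.
16. P. W. Kasteleyn. Graph theory and crystal physics. In *Graph Theory and Theoretical Physics*, Academic Press, 1967.
17. L. H. Kauffman and S. L. Lins. *Temperley–Lieb Recoupling Theory and Invariants of 3-Manifolds*. Princeton University Press, 1994.
18. T. Kotek and J. A. Makowsky. The exact complexity of the Tutte polynomial. arXiv:1910.08915, 2019.
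19. M. Liśkiewicz, M. Ogihara and S. Toda. The complexity of counting self-avoiding walks in subgraphs of two-dimensional grids and hypercubes. *Theoret. Comput. Sci.* 304, 2003.
20. C. J. Liu and Y. Chow. Enumeration of forests in a graph. *Proc. Amer. Math. Soc.* 83, 1981.
21. D. Marx. On the optimality of planar and geometric approximation schemes. *FOCS*, 2007.
22. W. Myrvold. Counting $k$-component forests of a graph. *Networks* 22, 1992.
23. J. S. Provan. The complexity of reliability computations in planar and acyclic graphs. *SIAM J. Comput.* 15, 1986.
24. M. B. Thistlethwaite. A spanning tree expansion of the Jones polynomial. *Topology* 26, 1987.
25. L. G. Valiant. Holographic algorithms. *SIAM J. Comput.* 37, 2008.
26. D. L. Vertigan. The computational complexity of Tutte invariants for planar graphs. *SIAM J. Comput.* 35, 2005.
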